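\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Vacuum Crossing With and Without Emergent Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharon conjectured that vacua which are permuted around a gapped loop of couplings near a CFT are always related by a spontaneously broken, possibly emergent, symmetry. We show that the conjecture is false as stated. There are gapped loops arbitrarily close to $2d$ $\cN=(2,2)$ minimal models which permute all the vacua cyclically, although no symmetry relates two vacua anywhere on the loop. We then show that the conjecture holds in the sector of supersymmetric ground states when the family is holomorphic. For families obeying the $tt^*$ equations, with any number of fields and any hierarchy of scales, we construct the symmetry as a Berry holonomy combined with an R-rotation. Near the singular point it permutes the vacua as the loop does, acts on the chiral ring by an automorphism, rotates the superpotential by a computable phase and commutes with the CFIV index. The errors vanish uniformly in the scale.
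\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A symmetry which appears only at low energies is difficult to detect, since the UV Lagrangian gives no sign of it. It would be valuable to have a criterion for such symmetries which can be checked semiclassically.

A candidate was proposed by Sharon \cite{Sharon}. Suppose that a theory has $N$ degenerate gapped vacua, and follow them around a closed loop of couplings. They return permuted by some $\sigma\in S_N$, and the case $\sigma\neq1$ is called vacuum crossing. It can be forced by an anomaly in the space of couplings \cite{CFLS,Sharon}. Section 3.2 of \cite{Sharon} conjectures that vacuum crossing sufficiently near a CFT, along a loop which meets no phase transition or moduli space, always comes with a spontaneously broken symmetry relating the vacua. This symmetry may be emergent.\footnote{The symmetry is meant to act on the massive flow out of the CFT. Far below the gap only $N$ decoupled trivial theories remain, and these can always be permuted.} The conjecture was supported there by examples, by a local analysis of Wess-Zumino (WZ) models with one field, and by the intuition that a very small loop cannot change the theory by much.

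This intuition needs care. The physical masses shrink together with the loop, so a small loop may still pass through very different RG flows. To see what prevents this in the known examples, take
\begin{equation}\label{eq:cubic}
W=\tfrac13\Phi^3-t\,\Phi\;.
\end{equation}
The change $t\to e^{i\theta}t$ is undone by the redefinition $\Phi\to e^{i\theta/2}\Phi$ and an R-rotation $W\to e^{-3i\theta/2}W$. All points of the loop thus describe one theory. At $\theta=2\pi$ the compensating transformation is a symmetry, and it exchanges the vacua $\Phi=\pm\sqrt t$. A general family has no such redefinition, and its vacua may separate at several different scales.

In this note we determine what remains of this mechanism. Our results are:
\begin{itemize}
\item The conjecture is false as stated. It already fails for the $A_3$ minimal model with two real couplings. For every $N\geq4$ we give a phase diagram around the $A_N$ model in which $\sigma$ is an $N$-cycle and no symmetry relates two vacua at any point.
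\item Suppose that the family has four supercharges and depends holomorphically on a coupling $t$. Then on the supersymmetric ground states the phase of $t$ always becomes redundant as $t\to0$. Berry transport takes the place of the field redefinition, and gives a unitary operator $M$ which implements $\sigma$ and is asymptotically a symmetry (Theorem \ref{thm:main}). No genericity assumption is needed.
\item The symmetry can be read off semiclassically. If $k$ turns take vacuum $i$ to vacuum $j$, and their critical values differ at order $t^\alpha$ with $\alpha>0$, then they are related by an emergent R-symmetry which rotates the critical values by $e^{2\pi ik\alpha}\neq1$ (Corollary \ref{cor:R}).
\end{itemize}
The positive results are theorems about the $tt^*$ equations \cite{CV91}. They concern the inner products of ground states, the chiral ring and the Cecotti-Fendley-Intriligator-Vafa (CFIV) index \cite{CFIV}. We do not construct the symmetry on the full Hilbert space of a general theory. For one-field models we show in addition that it is an exact symmetry of the limiting superpotential.

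Permutations of supersymmetric vacua were studied through Galois theory in \cite{Ferrari,BT}. A Galois action has no reason to preserve inner products, which is the issue here. Singular points surrounded by nontrivial gapped families were studied in \cite{HKT}, and Manjunath and Else \cite{ME} recently proposed, without proof, that stable ones have an emergent symmetry. Our counterexamples require tuning further relevant couplings, so they do not contradict that proposal. In mathematics, the prototype of our theorem is the action of monodromy on a limit of Hodge structures \cite{Schmid}. The closest work is on limits of $tt^*$ structures, by Hertling and Sevenheck \cite{HS} and by Mochizuki \cite{MocTERP}, who found the asymptotics of the CFIV index near a normal crossing boundary. Our curvature estimates follow the method of Simpson and Mochizuki \cite{Simpson,MocAsym}. We derive them in full because we need constants that are uniform in the scale. What we add is the construction of the symmetry, its action on the whole chiral ring, and this uniformity.

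Section \ref{sec:counter} presents the counterexamples, and Section \ref{sec:holo} states and proves the theorem. The computations for the examples are in Appendix \ref{app:vacua}, and the analytic estimates are in Appendix \ref{app:est}.

\section{Examples Without a Symmetry}\label{sec:counter}

\subsection{A Test Using Solitons}

Consider a $2d$ $\cN=(2,2)$ WZ model whose superpotential has nondegenerate critical points with critical values $w_1,\dots,w_N$. In a suitable normalization, the sector interpolating between vacua $i$ and $j$ has the exact BPS bound $|w_i-w_j|$. A unitary or antiunitary symmetry which maps the supercharges among themselves, and permutes the vacua by $\pi$, must therefore obey
\begin{equation}\label{eq:test}
|w_{\pi(i)}-w_{\pi(j)}|=|w_i-w_j|\qquad\text{for all }i,j\;.
\end{equation}
If every pair of vacua is joined by a BPS soliton, these numbers are the lightest masses in their sectors. Then \eqref{eq:test} holds however the symmetry acts on the supercharges. This is the case for $W'=\Phi^N-\lambda$ \cite{FMVW}. It remains so after a small deformation, because soliton numbers only jump when three critical values become collinear \cite{CV93}.

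\subsection{The $A_3$ Model with Two Real Couplings}\label{sec:A3}

Our first example is
\begin{equation}\label{eq:A3}
W=\tfrac14\Phi^4+\tfrac i2\,m_1\Phi^2+m_2\Phi\;,\qquad m_1,m_2\in\mathbb{R}\;.
\end{equation}
The discriminant of $W'$ is $4im_1^3-27m_2^2$, which vanishes only at the origin. The phase diagram thus has the $A_3$ minimal model at the origin and three trivially gapped vacua everywhere else. In Appendix \ref{app:A3} we show that a loop around the origin permutes them cyclically.

Set $m_2=1$ and take $m_1$ small. Label the vacua by the roots $x_j$ of $x^3=-1$. Then $w_j=\frac34x_j+\frac i2m_1x_j^2+O(m_1^2)$, and for $\{j,k,l\}=\{1,2,3\}$ the soliton masses are
\begin{equation}
|w_j-w_k|=\frac{3\sqrt3}{4}\Big(1+\frac23\,m_1\im x_l+O(m_1^2)\Big)\;.
\end{equation}
Since $\im x_l=0,\pm\sqrt3/2$, the three masses are different for small $m_1\neq0$, and \eqref{eq:test} forces $\pi=1$. By real analyticity they are different at all but finitely many points of the circle $m_1^2+m_2^2=1$.

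The mass ratios are invariant under $(m_1,m_2)\to(r^2m_1,r^3m_2)$. They therefore stay fixed as we approach the CFT along the RG flow, and no symmetry emerges. This disproves the conjecture.

\subsection{The $A_N$ Model with No Symmetric Point}\label{sec:AN}

The model \eqref{eq:A3} has a $\mathbb{Z}_3$ symmetry on the line $m_1=0$. One might hope that vacuum crossing at least forces a symmetry somewhere on the loop. This also fails. Let $(r,\theta)$ be polar coordinates on the parameter plane, and take
\begin{equation}\label{eq:AN}
W=\frac{\Phi^{N+1}}{N+1}-e^{i\theta}\Big(r^N\Phi+\epsilon\,r^{N-1}\Phi^2+i\epsilon\,r^{N-2}\Phi^3\Big)\;,\qquad N\geq4\;.
\end{equation}
This is a relevant deformation of the $A_N$ minimal model, which sits at $r=0$.

\begin{proposition}\label{prop:AN}
Fix a sufficiently small $\epsilon>0$. For all $r>0$ and all $\theta$, the model \eqref{eq:AN} has $N$ gapped vacua with a BPS soliton between each pair. The loop $\theta\to\theta+2\pi$ permutes the vacua by an $N$-cycle. At every point, the only solution of \eqref{eq:test} is $\pi=1$.
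\end{proposition}

The proof is in Appendix \ref{app:AN}. The critical values form a slightly distorted regular polygon. The $\Phi^2$ term breaks its rotations, and the relative phase of the $\Phi^3$ term breaks its reflections.

\section{Emergent Symmetries in Holomorphic Families}\label{sec:holo}

In the examples above, the shape of the polygon of critical values keeps changing around the loop, however small the loop is. This cannot happen for a holomorphic coupling $t$, since a Puiseux series in $t$ is dominated by a single power. The inner products of ground states and the CFIV index are not holomorphic, and are not known in closed form. We now show that they too stop changing.

\subsection{Ground States at Finite Volume}\label{sec:setup}

Put a $2d$ $\cN=(2,2)$ theory on a circle of length $\beta$. Its ground state geometry depends on $\beta$ through $\beta W$. We complexify this to $e^uW$, and write
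\begin{equation}
z=\log t\;,\qquad v=\re u=\log\beta\;.
\end{equation}
The same geometry describes the zero modes of a WZ model on a spatial torus of volume $\beta$ in $3d$ or $4d$; see \cite{CGV} for $tt^*$ in these dimensions.

The ground states form a Hermitian holomorphic bundle $E$ of rank $N\geq2$ over $\{0<|t|<t_0\}\times\mathbb{C}_u$. Its Chern connection $D$ is the Berry connection. We use the norm $\|Y\|^2=\tr YY^\dagger$ for operators, and $K$ denotes a constant which may change from line to line. The letters $X,X'$ denote constant linear combinations of $\partial_z$ and $\partial_u$. We use only the following four properties.
\begin{enumerate}[(a)]
\item \emph{Gapped vacua.} There are rank one operators $P_1,\dots,P_N$, holomorphic in $(z,u)$, with $P_iP_j=\delta_{ij}P_i$, and holomorphic critical values $w_i(z)$. The shift $z\to z+2\pi i$ takes $(P_i,w_i)$ to $(P_{\sigma(i)},w_{\sigma(i)})$.
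\item \emph{The $tt^*$ equation.} With $C_X=\sum_iX(e^uw_i)P_i$,
\begin{equation}\label{eq:tt}
[D_X,D_{\bar X'}]=-[C_X,C_{X'}^\dagger]\;.
\end{equation}
\item \emph{R-rotations.} There is a one-parameter group of unitary holomorphic bundle maps $R_\varphi:E_{t,u}\to E_{t,u+i\varphi}$ which preserves each $P_i$.
\item \emph{Power-law growth.} For small $t$ and $\beta\geq1$, $|w_i|\leq K|t|^{-K}$ and $\|P_i\|\leq K(\beta/|t|)^K$.
\end{enumerate}

Properties (a)--(c) are standard \cite{CV91,CFIV,Hertling}. Our main example is a WZ model
\begin{equation}\label{eq:WZ}
W=W_0(\Phi_1,\dots,\Phi_n)+\sum_m\lambda_m(t)\,\cO_m(\Phi)\;,
\end{equation}
where $W_0$ is quasi-homogeneous with an isolated critical point and field weights at most $\frac12$, the $\cO_m$ are relevant monomials, the $\lambda_m$ are holomorphic at $t=0$, and the vacua are gapped for $t\neq0$. Here the ground states are the harmonic forms of $\bar\partial+e^udW\wedge$, and $R_\varphi$ multiplies a $(k,l)$-form by $e^{ik\varphi}$. Fan \cite{Fan} gives an analytic construction of this bundle, which is smooth also at $t=0$, and derives \eqref{eq:tt}. In Appendix \ref{app:growth} we check (d) for all these models. We also show there that the second bound in (d) follows from the first whenever the $w_i$ are distinct.

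The chiral ring is the algebra $\cA$ spanned by the $P_i$. We let $|i\rangle$ be a unit vector in the image of $P_i$. These vectors are not orthogonal at finite volume. Let $p$ be the order of $\sigma$. By a \emph{chiral operator} we mean $\cO=\sum_i\cO_i(t)P_i$ with coefficients meromorphic in $t^{1/p}$ at the origin, and we write $\cO^\sigma$ for its continuation to $z+2\pi i$. Polynomials in the fields are chiral operators with $\cO^\sigma=\cO$. We also set $U=C_{\partial_u}=e^u\sum_iw_iP_i$.

The CFIV index $Q$ compares R-rotations with Berry transport. Let $\mathcal L$ be the Lie derivative defined by $R_\varphi$. Up to conventions for its sign and an additive constant, $Q$ is given by
\begin{equation}\label{eq:Qdef}
i(D_u-D_{\bar u})=\mathcal L+iQ\;.
\end{equation}
It is Hermitian, R-invariant and single valued in $t$. A chiral operator obeys $\mathcal L\cO=D_{\bar u}\cO=0$, and $\mathcal L$ commutes with $D_X$. Together with \eqref{eq:tt} this gives
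\begin{equation}\label{eq:Qeq}
D_u\cO=[Q,\cO]\;,\qquad D_XQ=[C_X,U^\dagger]\;.
\end{equation}
Finally, let $s$ be a holomorphic section of a tensor bundle built from $E$, with $C_Xs=0$. On $\End E$ the action of $C_X$ is by commutator, so any holomorphic section of $\cA$ qualifies. Equation \eqref{eq:tt} gives
\begin{equation}\label{eq:Bochner}
X\bar X\,\|s\|^2=\|D_Xs\|^2+\|C_X^\dagger s\|^2\;.
\end{equation}
By the Cauchy-Schwarz inequality, $X\bar X\log\|s\|\geq0$.

\subsection{The Symmetry}

By (d), the $w_i$ are meromorphic in $t^{1/p}$, so
\begin{equation}\label{eq:Puiseux}
w_i-w_j=c_{ij}\,t^{a_{ij}}\big(1+O(t^{1/p})\big)\;,\qquad c_{ij}\neq0\;,
\end{equation}
with rational $a_{ij}$. We set $a_{ij}=\infty$ if $w_i\equiv w_j$. These exponents are invariant under $\sigma$ and obey $a_{ik}\geq\min(a_{ij},a_{jk})$. The length scales of the theory are $|t|^{-a_{ij}}$. To cover all of them, we fix an arbitrary $a_{\max}>0$ and consider base points $(z_0,u_0)$ with
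\begin{equation}\label{eq:range}
|t|=e^{-L}\;,\qquad e^{u_0}=\beta=|t|^{-a}\;,\qquad 0\leq a\leq a_{\max}\;.
\end{equation}

Fix a large constant $\Lambda$. We put $i$ and $j$ in the same \emph{cluster} if $\beta|t|^{a_{ij}}\leq e^\Lambda$. This is an equivalence relation, and $\sigma$ permutes the clusters. Tunneling between different clusters is suppressed, so each has its own unobservable additive constant in $W$. We remove these constants by defining
\begin{equation}
P_S=\sum_{i\in S}P_i\;,\qquad Y^\circ=Y-\sum_{\text{clusters }S}\frac{\tr(YP_S)}{|S|}\,P_S\qquad(Y\in\cA)\;.
\end{equation}
Thus $U^\circ$ is the superpotential as seen at the scale $\beta$.

Following the example \eqref{eq:cubic}, we go around $t=0$ while rotating the phase of $W$. Let $\tau$ be Berry transport along $(z_0+i\theta,\,u_0-ia\theta)$ for $0\leq\theta\leq2\pi$, and define
\begin{equation}\label{eq:M}
M=R_{2\pi a}\circ\tau\;.
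\end{equation}
This is a unitary operator on the ground states at the base point. The chiral deformation which generates the path is $C\equiv C_{\partial_z-a\partial_u}$.

\begin{theorem}\label{thm:main}
Assume \textup{(a)--(d)}, and take $\Lambda$ sufficiently large. The following hold as $t\to0$, uniformly in $\arg t$ and in $1\leq\beta\leq|t|^{-a_{\max}}$.
\begin{enumerate}[(i)]
\item The deformation along the loop becomes trivial, $C^\circ=O(1/L)$, and
\begin{equation}\label{eq:main}
\begin{split}
MP_SM^{-1}&=P_{\sigma(S)}+O(1/L)\;,\\
MU^\circ M^{-1}&=e^{-2\pi ia}\,U^\circ+O(1/L)\;,\\
MQM^{-1}&=Q+O(1/L)\;.
\end{split}
\end{equation}
\item Every nonzero chiral operator acquires a definite charge. There is a continuous real function $q_\cO(a)$ such that
\begin{equation}\label{eq:charge}
\big\|M\cO M^{-1}-e^{-2\pi iq_\cO(a)}\,\cO^\sigma\big\|=o(1)\,\|\cO\|\;.
\end{equation}
\item For every vacuum, $M|i\rangle=e^{i\varphi_i}|\sigma(i)\rangle+o(1)$ with some phase $\varphi_i$. The distance from $M\cA M^{-1}$ to $\cA$ in the Grassmannian of $\End E$ tends to zero.
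\end{enumerate}
\end{theorem}

In particular, the overlaps $|\langle i|j\rangle|$ become invariant under $\sigma$ at all these scales. In a scaling limit the errors disappear and we obtain an exact symmetry.

\begin{corollary}\label{cor:R}
Let $j=\sigma^k(i)$ and $\alpha=a_{ij}$, with $0<\alpha<\infty$, and suppose that $Q$ is bounded for $\beta\geq1$. Send $t\to0$ with $\arg t$ and $\beta|t|^\alpha$ fixed, and let $S$ be the cluster of $i$. In orthonormal frames, every such sequence has a subsequence on which $U^\circ$, $Q$, $P_S$, $\cA$, the states $|l\rangle$ and $M^k$ converge. In the limit, $P_S$ is an orthogonal projector, and $g=\lim M^k$ is a unitary operator with
\begin{equation}
[g,P_S]=[g,Q]=0\;,\quad g\cA g^{-1}=\cA\;,\quad gU^\circ g^{-1}=e^{-2\pi ik\alpha}U^\circ\;,\quad g|i\rangle\propto|j\rangle\;.
\end{equation}
The limits of $|i\rangle$ and $|j\rangle$ are linearly independent, and $e^{2\pi ik\alpha}\neq1$.
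\end{corollary}

\begin{proof}
Choose $e^\Lambda\geq\beta|t|^\alpha$ and $a_{\max}>\alpha$. For small $t$ the clusters are the classes of the relation $a_{lm}\geq\alpha$. Hence $j\in S$ and $\sigma^k(S)=S$. The eigenvalues of $U$ in different clusters move infinitely far apart, so $P_S-P_S^\dagger\to0$ by Lemma \ref{lem:dec}. The operators $P_S$ and $U^\circ$ are bounded by Proposition \ref{prop:line}, so a convergent subsequence exists. Since $a\to\alpha$, applying the theorem $k$ times gives the displayed relations. Let $x_i,x_j$ be the limiting eigenvalues of $U^\circ$ on $|i\rangle,|j\rangle$. The relations imply $x_j=e^{2\pi ik\alpha}x_i$, while \eqref{eq:Puiseux} gives $x_i\neq x_j$.
\end{proof}

So $g$ is a spontaneously broken R-symmetry, at the scale where the BPS bound between the two vacua is of order $1/\beta$. For the models \eqref{eq:WZ}, $Q$ is bounded by Appendix \ref{app:growth}. Also $\alpha>0$ automatically, because vacua in one orbit of $\sigma$ merge at $t=0$. If $w_i\equiv w_j$ the corollary does not apply, but Theorem \ref{thm:main} still shows that $M^k$ relates the two vacua.

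\subsection{Proof of the Theorem}

The path defining $M$ lies on the complex line
\begin{equation}
\ell:\qquad u=u_0-a(z-z_0)\;.
\end{equation}
The idea is that the path has length $2\pi$, while $E$ is almost flat on a disc in $\ell$ whose radius is of order $L$. A bounded holomorphic section on such a disc is almost parallel along the path. The next two statements make this precise, and are proved in Appendix \ref{app:est}. The clusters are always those of the base point.

\begin{proposition}\label{prop:line}
For large $L$, on the disc $|z-z_0|\leq L/4$ in $\ell$,
\begin{equation}
\|P_S\|,\ \|U^\circ\|\leq K\;,\qquad\|C^\circ\|,\ \|[C,U^\dagger]\|\leq\frac KL\;,\qquad\|[C,C^\dagger]\|\leq\frac K{L^2}\;,
\end{equation}
where $K$ is independent of the base point in \eqref{eq:range}.
\end{proposition}

\begin{lemma}\label{lem:Cauchy}
Consider a Hermitian holomorphic bundle on $|z|\leq r$ with $\|[D_z,D_{\bar z}]\|\leq\kappa/r^2$. Let $s$ be a holomorphic section with $\|s\|\leq1$, and let $\tau_z$ be parallel transport along the segment from $0$ to $z$. Then
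\begin{equation}
\|s(z)-\tau_zs(0)\|\leq K(1+\kappa)\,|z|/r\qquad\text{for }|z|\leq r/2\;.
\end{equation}
\end{lemma}

\paragraph{Part (i).} By \eqref{eq:tt} and Proposition \ref{prop:line}, every fixed tensor bundle has curvature $O(1/L^2)$ on the disc. Apply Lemma \ref{lem:Cauchy} with $r=L/4$ to $P_S$ and $U^\circ$. Up to $O(1/L)$, transporting them along the path gives their values at the endpoint $(z_0+2\pi i,\,u_0-2\pi ia)$. The rotation $R_{2\pi a}$ maps these values to $P_{\sigma(S)}$ and $e^{-2\pi ia}U^\circ$ at the base point. This proves the first two lines of \eqref{eq:main}. By \eqref{eq:Qeq}, the covariant derivative of $Q$ along the path has norm at most $2\|[C,U^\dagger]\|\leq K/L$. Since $Q$ is single valued and R-invariant, the third line follows. The bound on $C^\circ$ is part of the proposition.

\paragraph{Parts (ii) and (iii).} A general chiral operator is not bounded on the disc. We will show that it becomes bounded after dividing by a suitable power of $t$. Let $s$ be a nonzero chiral operator, or the section $P_1\wedge\dots\wedge P_N$ of $\bigwedge^N\End E$. For $L$ above some fixed large $L_1$, define
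\begin{equation}
F(L,v)=\max_{\theta}\ \log\|s(-L+i\theta,v)\|\;.
\end{equation}
The function $\log\|s\|$ is plurisubharmonic by \eqref{eq:Bochner}. It is independent of $\im u$ and has period $2\pi p$ in $\im z$. So $F$ is a continuous plurisubharmonic function of the real parts alone, and is therefore jointly convex. By (d), $F\leq K(1+L+v)$ for $v\geq0$.

Set $G_a(L)=F(L,aL)$. By convexity and the upper bound, the quotients
\begin{equation}
\Delta_a(L)=\frac{G_a(L)-G_a(L_1)}{L-L_1}
\end{equation}
increase with $L$ to a finite limit, which we call $-q(a)$. This limit is convex in $a$, since it equals $\lim F(L,aL)/L$. It is also lower semicontinuous, being an increasing limit of continuous functions. A finite function on a closed interval with these two properties is continuous. Dini's theorem now gives
\begin{equation}
\varepsilon(L)\equiv\max_{0\leq a\leq a_{\max}}\big(-q(a)-\Delta_a(L)\big)\longrightarrow0\;.
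\end{equation}
Using convexity again, every slope of $G_a$ on $[L/2,\infty)$ lies between $-q-\varepsilon(L/2)$ and $-q$.

Let $r=\min\big(L/4,\ 1/\varepsilon(L/2)\big)$, which tends to infinity independently of $a$. On $\ell$ define the holomorphic section
\begin{equation}
\hat s(z)=e^{-G_a(L)-qL}\,e^{-qz}\,s(z)\;.
\end{equation}
The bound on the slopes gives $\|\hat s\|\leq e$ for $|z-z_0|\leq r$. By the definition of $F$, we have $\|\hat s\|=1$ at some point $z_0+i\theta$ with $0\leq\theta\leq2\pi p$. Lemma \ref{lem:Cauchy} then shows both that $\|\hat s(z_0)\|\geq1-K/r$ and that $\|\hat s(z_0+2\pi i)-\tau\hat s(z_0)\|\leq K/r$. Applying $R_{2\pi a}$, we find
\begin{equation}\label{eq:s}
\|Ms-e^{-2\pi iq(a)}s^\sigma\|\leq\frac Kr\,\|s\|
\end{equation}
at the base point, where $M$ acts on operators by conjugation. This proves (ii).

For $s=P_i$, equation \eqref{eq:s} compares two rank one operators, with images spanned by $M|i\rangle$ and $|\sigma(i)\rangle$. These lines are therefore at distance $O(1/r)$. For $s=P_1\wedge\dots\wedge P_N$ we have $s^\sigma=\pm s$, and \eqref{eq:s} compares the Pl\"ucker vectors of $M\cA M^{-1}$ and $\cA$. This proves (iii). \qed

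\subsection{Wess-Zumino Models Beyond the Ground States}\label{sec:beyond}

For a single field the symmetry can be seen in the superpotential itself. The argument of \cite{Sharon} reduces $n$ merging vacua to $\Phi^{n+1}$ with a linear deformation, which describes a generic approach to the singularity. The following version applies to every holomorphic approach.

Write $W'=\prod_l(\Phi-\Phi_l(t))$, and let $j=\sigma^k(i)\neq i$, with $\Phi_i-\Phi_j$ of exact order $t^\delta$. Let $T$ be the set of $l$ with $\Phi_l-\Phi_i=O(t^\delta)$, and let $\Phi_T$ be the mean of these roots. Substitute $\Phi=\Phi_T+t^\delta Y$, and put $y_l=\lim t^{-\delta}(\Phi_l-\Phi_T)$ for $l\in T$. The factors with $l\notin T$ are independent of $Y$ to leading order. So, after dividing by a constant times a power of $t$, the function $W-W(\Phi_T)$ converges to
\begin{equation}
W_\infty(Y)=\int_0^Y\prod_{l\in T}(y-y_l)\,dy\;.
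\end{equation}
Since $j\in T$, the permutation $\sigma^k$ preserves $T$. Continuing $k$ times around $t=0$ gives $y_{\sigma^k(l)}=\zeta y_l$ with $\zeta=e^{2\pi ik\delta}$. Hence $W_\infty(\zeta Y)=\zeta^{|T|+1}W_\infty(Y)$. This is an exact R-symmetry, and it takes $y_i$ to $y_j\neq y_i$.

An example with two scales is the deformation of the $A_4$ model with
\begin{equation}
W'=(\Phi^2-t)^2-4t^2\Phi-t^3\;.
\end{equation}
Its vacua are $\Phi=\xi^2+\xi^3$ with $\xi^4=t$, so $\sigma$ is a $4$-cycle. At $\beta\sim|t|^{-5/2}$ we set $\Phi=t^{1/2}Y$ and find $W\simeq t^{5/2}(\frac15Y^5-\frac23Y^3+Y)$. The loop acts as $Y\to-Y$ and exchanges two $A_2$ critical points. At $\beta\sim|t|^{-13/4}$ we set $\Phi=\xi^2+\xi^3Y$ and find two clusters, each with $W\simeq\text{const}+4\xi^{13}(\frac13Y^3-Y)$. Now one turn exchanges the clusters and rotates the eigenvalues of $U^\circ$ by $i$, while two turns give the $\mathbb{Z}_2$ R-symmetry inside each cluster. This is why the R-rotation in \eqref{eq:M} has to depend on the scale.

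For any number of fields, the tree-level masses give a further check. Take a canonical K\"ahler potential in \eqref{eq:WZ}, and let $H_i(t)$ be the Hessian of $W$ in vacuum $i$. The product of the $m$ largest masses is the operator norm of $\bigwedge^mH_i(t)$. This matrix is a Puiseux series, and the norm of its leading term does not depend on the branch. Hence the ordered masses in the vacua $i$ and $\sigma(i)$ have ratios tending to one.

\section{Summary}

We have shown that vacuum crossing near a CFT does not by itself imply a symmetry. It can occur on a gapped loop where the soliton masses exclude a symmetry at every point. For a holomorphic coupling, the $tt^*$ equations force the loop to become redundant on the ground states, and its holonomy is the expected symmetry. In particular, an anomaly which forces vacuum crossing in such a family also forces this symmetry.

Several questions remain. Apart from the results of Section \ref{sec:beyond}, we have not shown that $M$ extends to excited states. The bound $C^\circ=O(1/L)$ suggests that it does, since it indicates that only D-terms vary along the loop in the limit, but this is not a proof. We also have no rate of convergence in parts (ii) and (iii) of Theorem \ref{thm:main}. Finally, the $3d$ gauge theories of \cite{Sharon} are deformed by real masses, and are not covered by the theorem. Section \ref{sec:counter} shows that vacuum crossing alone cannot be relied on to explain their emergent symmetries.

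\appendix

\section{Vacua of the Examples}\label{app:vacua}

\subsection{The $A_3$ Model}\label{app:A3}

The vacua of \eqref{eq:A3} solve $\Phi^3+im_1\Phi+m_2=0$. Take $(m_1,m_2)=(\cos\theta,\sin\theta)$, and let $\gamma$ denote continuation of the roots from $\theta=0$ to $\theta=\pi$. Near either endpoint there is one small root,
\begin{equation}
\Phi=\frac{im_2}{m_1}+\frac{m_2^3}{m_1^4}+O(m_2^5)\;.
\end{equation}
For small $\theta>0$ it lies in the open first quadrant. It stays there for $0<\theta<\pi$, because for $m_2>0$ no root is purely imaginary or positive real. Near $\theta=\pi$ the small root is in the lower half plane. Hence $\gamma(0)\neq0$.

Changing the sign of $m_2$ changes the sign of every root. Let $\iota_0$ and $\iota_\pi$ be the permutations induced by $\Phi\to-\Phi$ at $\theta=0$ and $\theta=\pi$. Each is the transposition which fixes the root $0$. The full loop gives $\sigma=\iota_0\,(\gamma^{-1}\iota_\pi\gamma)$. This is a product of two transpositions with different fixed points, so it is a $3$-cycle.

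\subsection{The $A_N$ Model}\label{app:AN}

We prove Proposition \ref{prop:AN}. Rescaling $\Phi$ sets $r=1$. Let $\omega=e^{2\pi i/N}$, $x=e^{i\theta/N}$ and $x_j=x\omega^j$. For small $\epsilon$ the vacua are simple roots at $x_j+O(\epsilon)$, and the loop takes $j$ to $j+1$. Up to a common factor,
\begin{equation}
w_j=x_j+\epsilon'(x_j^2+ix_j^3)+O(\epsilon^2)\;,\qquad\epsilon'=\tfrac{N+1}{N}\epsilon\;,
\end{equation}
uniformly in $\theta$. These are the vertices of a strictly convex polygon, so all the solitons of the theory with $\epsilon=0$ persist. Since $N\geq4$, the Fourier coefficients $\hat w_m=\frac1N\sum_j\omega^{-jm}w_j$ obey
\begin{equation}\label{eq:Fourier}
\hat w_1=x+O(\epsilon^2)\;,\qquad\hat w_2=\epsilon'x^2+O(\epsilon^2)\;,\qquad\hat w_3=i\epsilon'x^3+O(\epsilon^2)\;.
\end{equation}

Suppose that $\pi$ obeys \eqref{eq:test}. It is then induced by an isometry of the plane. For small $\epsilon$ it must also preserve the distances of the regular polygon, so it is a rotation or a reflection of the labels.
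\begin{itemize}
\item For a rotation, $w_{j+k}=\mu w_j+\mu'$ with constants $\mu,\mu'$. Then $\omega^{km}\hat w_m=\mu\hat w_m$ for $m=1,2$. This gives $\omega^k=1$, so $\pi=1$.
\item For a reflection, $w_{k-j}=\mu\overline{w_j}+\mu'$. Then $\omega^{km}\hat w_m=\mu\overline{\hat w_m}$ for $m=1,2,3$, so $\hat w_1\hat w_3/\hat w_2^2$ is real. But by \eqref{eq:Fourier} this ratio is $(i/\epsilon')(1+O(\epsilon))$, a contradiction. \qed
\end{itemize}

\section{Estimates for the Ground State Bundle}\label{app:est}

\subsection{Dependence on the Volume}

Applying Gram-Schmidt to $|1\rangle,\dots,|N\rangle$, in any order, makes all of $\cA$ upper triangular. For $Y\in\cA$ with eigenvalues $Y_i$, let
\begin{equation}
\nu(Y)^2=\|Y\|^2-\sum_i|Y_i|^2\;.
\end{equation}
Then $\nu(Y)$ is the norm of the strictly upper triangular part, so $\nu$ is a seminorm on $\cA$. We need Henrici's inequality \cite{Henrici},
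\begin{equation}\label{eq:Henrici}
\nu(Y)^2\leq h\,\|[Y,Y^\dagger]\|\;,\qquad h^2=\frac{N^3-N}{12}\;.
\end{equation}
To see it, let $J$ be diagonal with entries $\frac{N+1}2-i$. Then $\|J\|=h$, and $\tr J[Y,Y^\dagger]=\sum_{i<j}(j-i)|Y_{ij}|^2\geq\nu(Y)^2$.

In this subsection $t$ is fixed, a prime denotes $\partial_v$, and property (d) is not used. For a chiral operator, \eqref{eq:Bochner} with $X=\partial_u$ gives
\begin{equation}\label{eq:ODE}
(\|\cO\|^2)''\geq4\,\|[U^\dagger,\cO]\|^2\;.
\end{equation}

\begin{lemma}\label{lem:nu}
We have $\nu(U)\leq\nu_0\equiv\sqrt6\,e\,h$ everywhere, and $\tr Q^2$ is nonincreasing in $v$.
\end{lemma}

The second statement is in the spirit of the algebraic $c$-theorem of Cecotti and Vafa \cite{CV91}.

\begin{proof}
Write $\mathcal W=e^{-u}U$ and $f(v)=\nu(\mathcal W)^2$. The eigenvalues of $\mathcal W$ do not depend on $v$, so \eqref{eq:ODE} and \eqref{eq:Henrici} give $f''\geq4e^{2v}f^2/h^2$. On $|v-v_0|<1$ this implies $f''\geq cf^2$ with $c=4e^{2v_0-2}/h^2$.

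The function $b=(24/c)\big(1-(v-v_0)^2\big)^{-2}$ obeys $b''\leq cb^2$ and diverges at the endpoints. At a positive maximum of $f-b$ we would have $(f-b)''>0$, which is impossible. So $f(v_0)\leq24/c$, which is the bound on $\nu(U)$.

It follows that $f$ is convex and tends to zero as $v\to\infty$, so $f'\leq0$. By \eqref{eq:Qeq}, $f'=2\tr Q[\mathcal W,\mathcal W^\dagger]$ and $(\tr Q^2)'=4\tr Q[U,U^\dagger]$. Hence $(\tr Q^2)'=2e^{2v}f'\leq0$.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $T$ be a set of vacua and $P_T=\sum_{i\in T}P_i$. If the eigenvalues of $U$ in $T$ are at distance at least $d\geq8\nu_0$ from all the others, then $\|P_T-P_T^\dagger\|\leq e^{-d/6}$.
\end{lemma}

\begin{proof}
Order the triangular basis with $T$ first, so that
\begin{equation}
P_T=\begin{pmatrix}1&\rho\\0&0\end{pmatrix}\;,\qquad U=\begin{pmatrix}U_1&B\\0&U_2\end{pmatrix}\;.
\end{equation}
Since these commute, $B=U_1\rho-\rho U_2$. Let $v$ vary within $\log2$ of its given value $v_0$. The gap is then at least $d/2\geq4\nu_0$. Splitting $U_1$ and $U_2$ into diagonal and strictly triangular parts, Lemma \ref{lem:nu} gives
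\begin{equation}
\nu_0\geq\|B\|\geq(d/2-2\nu_0)\|\rho\|\geq(d/4)\|\rho\|\;.
\end{equation}
So $y=\|\rho\|^2=\|P_T\|^2-|T|$ is at most $\frac14$ on this interval. The lower left block of $[U^\dagger,P_T]$ is $B^\dagger$, so \eqref{eq:ODE} gives $y''\geq(d/2)^2y$. The maximum principle yields
\begin{equation}
y(v_0)\leq\frac1{4\cosh(\frac d2\log2)}\leq\frac12\,2^{-d/2}\;.
\end{equation}
Finally, $\|P_T-P_T^\dagger\|^2=2y$ and $\frac14\log2>\frac16$.
\end{proof}

\subsection{Power-Law Growth}\label{app:growth}

Suppose that the $w_i$ are distinct functions obeying the first bound in (d). Then $P_i=\prod_{j\neq i}(\mathcal W-w_j)/(w_i-w_j)$. By Lemma \ref{lem:nu}, $\|\mathcal W\|^2\leq\sum_j|w_j|^2+\nu_0^2$ for $\beta\geq1$. The second bound in (d) follows from \eqref{eq:Puiseux}.

For the models \eqref{eq:WZ} we do not need distinct critical values. The bundle is smooth at $t=0$, so $Q$ and the operators $\Phi_1,\dots,\Phi_n$ are bounded for small $t$ at $\beta=1$. Lemma \ref{lem:nu} then bounds $Q$ for all $\beta\geq1$, and \eqref{eq:Qeq} gives $\|\Phi_k\|\leq K\beta^K$. The critical points are Puiseux series, and a generic linear combination of the fields separates them. Each $P_i$ is a Lagrange interpolation polynomial in this combination, with coefficients meromorphic in $t^{1/p}$. This proves (d).

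\subsection{Estimates on the Line $\ell$}

We prove Proposition \ref{prop:line}. We begin on the larger disc $|z-z_0|\leq L/2$. There $L'=-\re z$ lies in $[L/2,3L/2]$, and $\re u=aL'$.

\paragraph{Eigenvalues.} The eigenvalues of $U$ and $C$ on $\ell$ are $\lambda_i=e^uw_i$ and $\gamma_i=d\lambda_i/dz$. Put $x_{ij}=(a-a_{ij})L'$. Equation \eqref{eq:Puiseux} and its derivative give, for large $L$,
\begin{equation}\label{eq:eig}
c\,e^{x_{ij}}\leq|\lambda_i-\lambda_j|\leq Ke^{x_{ij}}\;,\qquad|\gamma_i-\gamma_j|\leq\frac KL\,(1+|x_{ij}|)\,e^{x_{ij}}\;.
\end{equation}
Both differences vanish if $a_{ij}=\infty$. The constant $c>0$ depends only on the $c_{ij}$, and we require $ce^{\Lambda/2}\geq8\nu_0$. Inside a cluster $x_{ij}\leq3\Lambda/2$, and $(1+|x|)e^x$ is bounded on this range. So the eigenvalues of $U^\circ$ are $O(1)$ and those of $C^\circ$ are $O(1/L)$.

\paragraph{The hierarchy of clusters.} Let $\alpha_1<\dots<\alpha_m$ be the values taken by $a_{ij}$ for $i,j$ in different clusters. If there is only one cluster then $m=0$, and the sums below are empty. Set $g_k=e^{(a-\alpha_k)L'}\geq e^{\Lambda/2}$.

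Call the classes of the relation $a_{ij}>\alpha_k$ the blocks of level $k$, and let level $0$ have a single block containing all the vacua. The blocks of level $m$ are the clusters. A block $T$ of level $k\geq1$ lies in a unique block $T^+$ of level $k-1$. Let $\delta\lambda_T$ be the mean of $\lambda_i$ over $T$ minus its mean over $T^+$, and define $\delta\gamma_T$ in the same way. Summing over the blocks of all levels $k\geq1$, we have
\begin{equation}\label{eq:tree}
U=\frac{\tr U}N+\sum_T\delta\lambda_T\,P_T+U^\circ\;,\qquad C=\frac{\tr C}N+\sum_T\delta\gamma_T\,P_T+C^\circ\;.
\end{equation}
Inside $T^+$ we have $a_{ij}\geq\alpha_k$, so \eqref{eq:eig} gives $|\delta\lambda_T|\leq Kg_k$ and $|\delta\gamma_T|\leq Kg_k^2/L$. Between $T$ and its complement we have $a_{ij}\leq\alpha_k$, so the gap is at least $cg_k\geq8\nu_0$. Lemma \ref{lem:dec} then gives $\|P_T-P_T^\dagger\|\leq\eta_T\equiv e^{-cg_k/6}$. In particular $\nu(P_T)\leq\eta_T$ and $\|P_T\|\leq K$, and
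\begin{equation}\label{eq:small}
|\delta\lambda_T|\sqrt{\eta_T}\leq K\;,\qquad|\delta\gamma_T|\sqrt{\eta_T}\leq K/L\;.
\end{equation}
Applying the seminorm $\nu$ to \eqref{eq:tree} gives $\nu(U^\circ)\leq\nu_0+\sum_T|\delta\lambda_T|\eta_T\leq K$. Since the eigenvalues of $U^\circ$ are bounded, $\|U^\circ\|\leq K$.

Every $Y\in\cA$ commutes with $P_T$, so
\begin{equation}\label{eq:comm}
\|[P_T^\dagger,Y]\|\leq2\eta_T\|Y\|\;,\qquad\|[P_T^\dagger,P_{T'}]\|\leq K\min(\eta_T,\eta_{T'})\leq K\sqrt{\eta_T\eta_{T'}}\;.
\end{equation}

\paragraph{The bound on $C^\circ$.} Let $y=L^2\|C^\circ\|^2$. The eigenvalue bound gives $L^2\nu(C^\circ)^2\geq y-K$. From \eqref{eq:Henrici} and \eqref{eq:tree}--\eqref{eq:comm},
\begin{equation}
L^2\,\|[C^\dagger,C^\circ]\|\geq\frac{y-K}h-K\sqrt y\;.
\end{equation}
The right side is at least $y/2h$ once $y$ exceeds a constant $K_1$. Use the coordinate $\zeta=2(z-z_0)/L$ on the disc. Then \eqref{eq:Bochner} gives
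\begin{equation}
\partial_\zeta\partial_{\bar\zeta}\,y\geq\frac{y^2}{16h^2}\qquad\text{wherever }y\geq K_1\;.
\end{equation}
Take $b=b_0(1-|\zeta|^2)^{-2}$ with $b_0=\max(K_1,96h^2)$. It obeys $\partial_\zeta\partial_{\bar\zeta}b\leq6b^2/b_0\leq b^2/16h^2$ and diverges at $|\zeta|=1$. Hence $y-b$ cannot have a positive maximum, and $y\leq b$. This gives $\|C^\circ\|\leq K/L$ for $|z-z_0|\leq L/4$.

\paragraph{Commutators.} Insert \eqref{eq:tree} into $[C,U^\dagger]$. The multiples of the identity drop out, and \eqref{eq:comm} bounds the remaining terms:
\begin{equation}
\|[C,U^\dagger]\|\leq K\Big(\|C^\circ\|+\sum_T|\delta\gamma_T|\sqrt{\eta_T}\Big)\Big(\|U^\circ\|+\sum_T|\delta\lambda_T|\sqrt{\eta_T}\Big)\leq\frac KL\;.
\end{equation}
For $[C,C^\dagger]$ the first bracket appears twice, which gives $K/L^2$. \qed

\subsection{Almost Parallel Sections}

We prove Lemma \ref{lem:Cauchy}. Rescale to $r=1$, and use an orthonormal frame which is parallel along rays from the origin. In this frame $\tau_z=1$, and $D_{\bar z}=\partial_{\bar z}+\Gamma$ with $\|\Gamma(\zeta)\|\leq K\kappa|\zeta|$. Since $\partial_{\bar z}s=-\Gamma s$, the Cauchy-Pompeiu formula gives
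\begin{equation}
s(z)-s(0)=\frac z{2\pi i}\oint_{|\zeta|=1}\frac{s(\zeta)\,d\zeta}{\zeta(\zeta-z)}+\frac z\pi\int_{|\zeta|<1}\frac{\Gamma(\zeta)s(\zeta)}{\zeta(\zeta-z)}\,d^2\zeta\;.
\end{equation}
For $|z|\leq\frac12$ the first term has norm at most $2|z|$. The second has norm at most $K\kappa|z|$, because $\Gamma(\zeta)/\zeta$ is bounded by $K\kappa$ and $1/|\zeta-z|$ is integrable. \qed

\end{document}
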